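\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Cones over continua:\\ Extending the planarity of links beyond local connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cone over an arbitrary continuum embeds in $\R^3$ if and only if the continuum embeds in the $2$-sphere. This was known for circle-like continua, by Bennett and Transue, and for locally connected continua, by Rosicki.

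The same proof shows that a tree-like continuum is planar if and only if its product with an interval embeds in $\R^3$.
\end{abstract}

\section{Introduction}

A basic fact about graphs is that the cone over a graph embeds in $\R^3$ exactly when the graph is planar. For a piecewise linear embedding the reason is simple: a small sphere around the top of the cone meets the cone in a copy of the graph. For a topological embedding this argument fails, since the sphere may meet the segments of the cone in Cantor sets.

It is natural to ask whether the statement holds for all continua. Bennett and Transue \cite{BT} proved it for circle-like continua in 1969, and Rosicki \cite{Ros2} proved it for locally connected continua in 1993. To our knowledge the general case has remained open. We settle it.

\begin{thm}\label{main}
The cone over a continuum $X$ embeds in $\R^3$ if and only if $X$ embeds in the $2$-sphere.
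\end{thm}

The dimension cannot be raised. For every $n\geq 3$ there is a locally connected continuum that does not embed in $S^n$ although its cone embeds in $\R^{n+1}$ \cite{Ros2}.

The known proof in the locally connected case goes through the four forbidden curves of Claytor's theorem \cite{Cl}. The next example shows that this approach, like the approach through deleted products, does not extend.

\begin{eg}
The $3$-adic solenoid is not planar, and it contains none of Claytor's curves. Its deleted square even has an equivariant map to the circle, which for a locally connected continuum would give an embedding in $S^2$ \cite{Sk}.
\end{eg}

So instead of excluding obstructions, we construct the sphere. For every complementary region of the cone, we show that the ways of approaching the cone from that region carry a circular order. These orders tell us how to glue one open disc to $X$ for each region. We then recognise the resulting space as $S^2$.

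The top of the cone enters the proof only through its homology. This gives a second result.

\begin{thm}\label{product}
Let $X$ be a continuum with $\check H^1(X;\Z/2)=0$. Then $X\times[0,1]$ embeds in $\R^3$ if and only if $X$ embeds in the $2$-sphere. In particular, a tree-like continuum is planar if and only if its product with an interval embeds in $\R^3$.
\end{thm}

\begin{eg}
Some assumption on $X$ is needed here. The graph $K_{3,3}$ lies in a torus, so $K_{3,3}\times[0,1]$ embeds in $\R^3$.
\end{eg}

{\bf Related Results.} For locally connected continua with vanishing first and second \v Cech cohomology, the conclusion of Theorem~\ref{product} is due to Rosicki \cite{Ros1}. Cauty \cite{Ca} showed that a locally connected continuum $X$ is locally planar if $X\times[0,1]^{n-2}$ embeds in an $n$-manifold. Repov\v s, Rosicki, Zastrow and \v Zeljko \cite{RRZZ} extended the theorem of \cite{Ros2} to iterated cones, again assuming local connectedness. Melikhov and Shchepin \cite{MS} proved an analogue of Theorem~\ref{product} for acyclic compacta in the metastable range, which does not include the plane. For recent work on the planarity of continua that are not locally connected, see \cite{AH}.

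Several ideas below come from elsewhere. Alexander duality is used to count the local sides of a cone in \cite{Ros2,RRZZ}. Our circular order plays the role of Carath\'eodory's prime ends, and we obtain it from the cuts of a dual graph, in the manner of Whitney \cite{Wh}. Convex hulls of boundary points are a familiar tool for plane domains, see \cite{KP}. The last step is Bing's characterisation of the sphere \cite{Bi}.

Section~\ref{basic} contains the definitions and the consequences of Alexander duality that we need. Section~\ref{coresec} brings both theorems into a common form, the Core Lemma. Section~\ref{tech} proves the Core Lemma and deduces the theorems. Section~\ref{further} contains a corollary and two questions.

\section{Basic definitions and first tools}\label{basic}

A \emph{continuum} is a non-empty compact connected metric space. The \emph{cone} over $X$ is $X\times[0,1]$ with $X\times\{1\}$ identified to a point, the \emph{top}. From now on $X$ is a continuum with more than one point.

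Homology, cohomology and chains have coefficients in $\Z/2$. We use the same symbol for a chain and its support. Intersections are counted modulo two, in general position.

We use that a connected $3$-manifold is not separated by a closed subset of dimension at most one \cite[Chapter IV]{HW}. We also need the following two theorems.

\begin{thm}[Alexander duality, {\cite[VIII.7.14]{Do}}]\label{alex}
Let $T\subseteq S^3$ be open and $Z\subseteq S^3$ be closed. Then $H_i(T,T\sm Z)\cong \check H^{3-i}_c(T\cap Z)$, naturally with respect to inclusions of open sets.
\end{thm}

\begin{thm}[Bing \cite{Bi}]\label{kline}
A locally connected continuum with more than one point is homeomorphic to $S^2$ if it is separated by each of its simple closed curves and by no pair of its points.
\end{thm}

In the next definitions, the constants matter only in that they leave enough room. An \emph{integer interval} is a non-empty open interval with integer endpoints. We write $I^n$ for the open $n$-neighbourhood of an interval $I$.

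\begin{defn}\label{shell}
A \emph{shell} consists of non-empty compact PL $3$-manifolds $C_j\subseteq S^3$, for $|j|\leq 300$, with $C_j\subseteq\inte C_{j+1}$, and a PL map
\[r\colon Y\to[-300,300],\qquad\text{where } Y=C_{300}\sm\inte C_{-300},\]
such that $r^{-1}((i,j))=\inte C_j\sm C_i$ for all integers $i<j$. For every integer interval $I\subseteq(-299,299)$ we require that
\begin{itemize}
\item[(S1)] $r^{-1}(I)$ is connected;
\item[(S2)] every loop in $r^{-1}(I)$ is null-homologous in $r^{-1}(I^1)$.
\end{itemize}
\end{defn}

\begin{eg}
Concentric cubes form a shell, with $Y\cong S^2\times[-300,300]$.
\end{eg}

\begin{defn}
A \emph{cylinder} over $X$ is a topological copy $Z$ of $X\times[-200,200]$ in a shell $Y$ such that $|r(x,t)-t|<2$ for all $(x,t)\in Z$.
\end{defn}

For the rest of this section, fix a cylinder $Z$. We regard $Y$ as a subset of $\R^3$ and put
\[U_n=\{|r|<20n\},\qquad K=\{|r|\leq 20\},\qquad S=r^{-1}(0).\]
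So $S$ is a closed surface, and $K$ is a compact connected $3$-manifold. Let $\pi\colon Z\to X$ be the projection and let $\ell_x=\pi^{-1}(x)$.

Regard $X$ as a subset of $\R^3\times\{0\}\subseteq\R^4$. Extend $\pi$ to a map $Y\to\R^3$ by Tietze's theorem, and append the distance to $Z$ as a fourth coordinate. This gives a map $f\colon Y\to\R^4$ with $f^{-1}(x)=\ell_x$ for all $x\in X$. Write $B(x,\varepsilon)$ for the open ball in $\R^4$. By compactness, every neighbourhood of $\ell_x$ contains $f^{-1}(B(x,\varepsilon))$ for some $\varepsilon>0$. For open $G\subseteq\R^4$ and an interval $I$, let
\[G[I]=\{u\in Y\sm Z: f(u)\in G,\ r(u)\in I\}.\]

\begin{defn}
A \emph{chamber} is a component of $U_3\sm Z$ that meets $U_2$. A \emph{local chamber} at $x\in X$ of radius $\varepsilon$ is a component of $B(x,\varepsilon)[(-60,60)]$.
\end{defn}

The first lemma says that, homologically, we can slide along the cylinder within its complement.

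\begin{lem}\label{slide}
Let $I\subseteq J\subseteq(-150,150)$ be integer intervals and let $i\in\{0,1\}$. The map
\[H_i(G'[J],G'[I])\to H_i(G[J^5],G[I^5])\]
is zero for $G'=G=\R^4$. Moreover, for every $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that, for all $x\in X$, it is zero for $G'=B(x,\delta)$ and $G=B(x,\varepsilon)$.
\end{lem}

\begin{proof}
Let $V=G\cap X$ and put
\[P=G[J^5]\cup(V\times J^3),\qquad Q=G[I^5]\cup(V\times I^3).\]
These sets are open. Indeed, $P$ is obtained from the open set $f^{-1}(G)\cap r^{-1}(J^5)$ by removing the compact set $Z\sm(V\times J^3)$, and similarly for $Q$.

The inclusion $V\times I^3\to V\times J^3$ induces isomorphisms on $\check H^*_c$. By Theorem~\ref{alex}, the map $H_*(Q,Q\sm Z)\to H_*(P,P\sm Z)$ is an isomorphism. By excision this says that $H_*(P,Q\cup(P\sm Z))=0$, and a second excision gives
\[H_*(G[J^5],G[I^5])=H_*(P\sm Z,Q\sm Z)\cong H_*(P,Q).\]
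So it suffices to show that the map to $H_i(P,Q)$ is zero.

If $G=\R^4$, this map factors through
\[H_i(r^{-1}(J),r^{-1}(I))\to H_i(r^{-1}(J^1),r^{-1}(I^1)),\]
which is zero by (S1) and (S2).

Now let $G=B(x,\varepsilon)$. As $\delta\to0$, the sets $G'[J]$ and $G'[I]$ approach the arcs $\{x\}\times\overline{J^2}\subseteq P$ and $\{x\}\times\overline{I^2}\subseteq Q$. Retract a neighbourhood of the first arc onto that arc. For small $\delta$, the straight-line homotopy to this retraction deforms $(G'[J],G'[I])$, inside $(P,Q)$, into a pair of non-empty intervals. Such a pair has no homology. Finally, a Lebesgue number argument makes $\delta$ independent of $x$.
\end{proof}

Applying this lemma to a path, with $I=(-40,40)$ and $J=(-120,120)$, gives the following.

\begin{cor}\label{middle}
Two points of $U_2\sm Z$ that are joined in $U_6\sm Z$ lie in the same chamber. For every $\varepsilon>0$ there is $\delta>0$ such that two points of $U_2\sm Z$ that are joined in $B(x,\delta)[(-120,120)]$ lie in the same local chamber at $x$ of radius $\varepsilon$.\qed
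\end{cor}

Next we thicken points to lines and paths to surfaces, both running along the cylinder.

\begin{lem}\label{walls}
For every $v\in U_3\sm Z$ one can choose a PL path $\lambda(v)$ in $U_6\sm Z$ that runs from $\{r<-80\}$ through $v$ to $\{r>80\}$. For every PL path $\alpha$ in $U_3\sm Z$, with endpoints $u$ and $v$, one can then choose a finite PL $2$-chain $\sigma(\alpha)$ in $U_6\sm Z$. These choices can be made so that:
\begin{enumerate}
\item $\partial\sigma(\alpha)=\lambda(u)+\lambda(v)$ in $U_4$;
\item the set $\alpha\cup\lambda(u)\cup\lambda(v)\cup\sigma(\alpha)$, called the \emph{carrier}, is connected;
\item for every $\varepsilon>0$ there is $\delta>0$ such that, if $f(\alpha)\subseteq B(x,\delta)$ with $x\in X$, then $f$ maps the carrier into $B(x,\varepsilon)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{slide} with $i=0$, $J=(-60,91)$ and $I=(90,91)$. It gives a path $\lambda^+(v)$ in $\R^4[(-65,96)]$ from $v$ to $\R^4[(85,96)]$. Among all such paths, take one whose image under $f$ has diameter exceeding the infimum by at most the distance from $v$ to $Z$.

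Now apply Lemma~\ref{slide} with $i=1$, $J=(-65,96)$ and $I=(85,96)$. It gives a chain $\sigma^+(\alpha)$ in $U_6\sm Z$ whose boundary is $\alpha+\lambda^+(u)+\lambda^+(v)$ plus a chain in $\{r>80\}$. We may discard the components of $\sigma^+(\alpha)$ that miss these three paths. Again make a choice of almost least diameter under $f$, now up to the distance from $\alpha$ to $Z$.

Define $\lambda^-$ and $\sigma^-$ symmetrically, and put $\lambda=\lambda^++\lambda^-$ and $\sigma=\sigma^++\sigma^-$. Then (1) and (2) hold. If $f(\alpha)\subseteq B(x,\delta)$, then $\alpha$ is within distance $\delta$ of $Z$. So (3) follows from our choices and the second part of Lemma~\ref{slide}, applied twice.
\end{proof}

Note that each $\lambda(v)$ crosses $S$ an odd number of times. The last two lemmas of this section use that $X$ is connected.

\begin{lem}\label{loops}
Every loop in $U_3\sm Z$ is null-homologous in $U_4\sm Z$.
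\end{lem}

\begin{proof}
Let $T$ be the open set $(U_4\sm Z)\cup(X\times(-70,70))$. By Theorem~\ref{alex}, $H_2(T,T\sm Z)\cong\Z/2$. The class of $S$ in this group is non-zero, since $S$ crosses $\ell_x$ an odd number of times and so is not homologous in $T$ to a cycle avoiding $Z$. By (S2), the loop bounds a chain $c$ in $T$. One of $c$ and $c+S$ is zero in $H_2(T,T\sm Z)$, so their common boundary is zero in $H_1(T\sm Z)$.
\end{proof}

\begin{lem}\label{even}
Let $\tau$ be a finite $2$-chain disjoint from $Z$ whose boundary avoids $U_4$. Every path in $U_3$ between two points of $Z\cap U_2$ crosses $\tau$ an even number of times.
\end{lem}

\begin{proof}
Both endpoints lie in the connected subset $X\times[-42,42]$ of the open set $U_3\sm\tau$. So the path can be closed up in $U_3$ without new crossings. The resulting loop is null-homologous in $U_4$.
\end{proof}

\section{Core Lemma}\label{coresec}

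In this section we show that the embeddings in Theorems~\ref{main} and~\ref{product} both give cylinders. We then state the Core Lemma.

\begin{lem}\label{normal}
Let $A\subseteq S^3$ be a continuum with $\check H^1(A)=0$. If $X\times[0,\infty)$ embeds as a closed subset of $S^3\sm A$, then there is a cylinder over $X$.
\end{lem}

\begin{proof}
Let $O$ be the component of $S^3\sm A$ that contains $X\times[0,\infty)$. By Alexander duality $H_1(O)=0$, and the continuum $S^3\sm O$ again has $\check H^1=0$. So we may assume that $O=S^3\sm A$.

Every compact subset of $O$ lies in the interior of a compact connected PL $3$-manifold $C\subseteq O$ with connected complement. To see this, take any such connected manifold and add the components of its complement that miss $A$. Choose manifolds $C_0,C_1,\dots$ of this kind and numbers $t_0<t_1<\cdots$, alternately, such that:
\begin{itemize}
\item $C_{j-1}\cup(X\times[0,t_j])\subseteq\inte C_j$, and $C_j$ misses $X\times[t_{j+1},\infty)$;
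\item the maps $H_1(C_{j-1})\to H_1(\inte C_j)$ and $H_1(S^3\sm C_j)\to H_1(S^3\sm C_{j-1})$ are zero.
\end{itemize}
The second condition holds for all large enough $C_j$, since the groups are finite, $H_1(O)=0$ and $\check H^1(A)=0$.

For $i<j$, the connected open sets $\inte C_j$ and $S^3\sm C_i$ cover $S^3$. By the Mayer--Vietoris sequence, their intersection is connected and its first homology is naturally $H_1(\inte C_j)\oplus H_1(S^3\sm C_i)$. This gives (S1) and (S2).

Shift the indices by $300$, choose $r$ as in Definition~\ref{shell}, and reparametrise so that $t_j=j$. If $t\in[j,j+1]$, then $(x,t)\in\inte C_{j+1}\sm C_{j-1}$. Hence $|r(x,t)-t|<2$.
\end{proof}

\begin{lem}[Core Lemma]\label{core}
If there is a cylinder over the continuum $X$, then $X$ embeds in $S^2$.
\end{lem}

\section{Main techniques}\label{tech}

Fix a cylinder $Z$ over $X$. The Core Lemma follows from two lemmas about the following notion.

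\begin{defn}\label{flat}
A \emph{flattening} assigns to each chamber $W$ an open disc $D_W$ and a PL map $F_W\colon K\cap W\to D_W$ such that:
\begin{itemize}
\item[(F1)] the partition of $K$ into the sets $K\cap\ell_x$ and the non-empty point inverses of the maps $F_W$ is a closed equivalence relation;
\item[(F2)] each $F_W$ is proper, and its restriction to the surface $S\cap W$ has odd degree.
\end{itemize}
The \emph{space} of the flattening is the quotient of $K$ by this partition.
\end{defn}

\begin{lem}\label{exists}
Every cylinder has a flattening.
\end{lem}

\begin{lem}\label{sphere}
The space of a flattening is a $2$-sphere that contains a copy of $X$.
\end{lem}

We prove these lemmas in the next two subsections.

\subsection{Proof of Lemma~\ref{exists}}

\begin{defn}
A \emph{ray} is a path $e\colon[0,1]\to U_2$ that is PL on $[0,1)$ and satisfies $e^{-1}(Z)=\{1\}$. Its \emph{foot} is $\pi(e(1))$, and we write $\ell_e$ for $\ell_{\pi(e(1))}$. The ray \emph{lies in} a set if that set contains $e([0,1))$. It \emph{ends in} a set if that set contains $e([s,1))$ for some $s<1$.
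\end{defn}

Call the open cubes in $U_2$ with rational vertices \emph{basic}. We choose a countable set $\E$ of rays with pairwise distinct feet such that:
\begin{quote}
if a basic cube $Q$ meets $Z$, then infinitely many rays of $\E$ lie in each component of $Q\sm Z$.
\end{quote}
These are countably many requirements, so we can meet them one ray at a time. At each step, remove from $Q$ the finitely many arcs $\ell_e$ used so far. What remains is connected, and it still meets $Z$ because $X$ has no isolated points. So we can follow a path in it from the given component to the first point of $Z$ on that path.

Let $\E_W$ be the set of rays of $\E$ that lie in the chamber $W$. It is infinite, as $U_2$ is connected and meets $Z$. Fix $W$ and a point $w\in W\cap U_2$.

For $e\in\E_W$, prolong $e$ backwards in $W$ so that it starts at $w$. Cut it into consecutive PL paths $\alpha_1,\alpha_2,\dots$ that converge to $e(1)$, and put
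\[\sigma_e=\sum_n\sigma(\alpha_n).\]
Let $|\sigma_e|$ be the union of the carriers of the summands. By Lemma~\ref{walls}(3), every neighbourhood of $\ell_e$ contains all but finitely many of these carriers. So $\sigma_e$ is locally finite outside $\ell_e$, and its boundary in $U_4\sm\ell_e$ is $\lambda(w)$. Corollary~\ref{middle} gives two further properties.
\begin{itemize}
\item[(W1)] $|\sigma_e|\cap U_2\subseteq W$.
\item[(W2)] Let $\Omega$ be a local chamber at the foot of $e$ in which $e$ ends. Then $\ell_e$ has a neighbourhood $N$ with $|\sigma_e|\cap U_2\cap N\subseteq\Omega$.
\end{itemize}
For (W2), note that all but finitely many carriers form a connected set as close to $\ell_e$ as we like. We choose $N$ disjoint from the remaining ones.

For distinct $a,b\in\E_W$, the chain $\sigma_a+\sigma_b$ is a cycle in $U_4\sm Z$. By Lemma~\ref{loops}, every loop in $W$ crosses it an even number of times. So there is a locally constant function
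\[h_{ab}\colon W\sm(|\sigma_a|\cup|\sigma_b|)\to\Z/2,\]
unique up to a constant, that changes its value exactly across $\sigma_a+\sigma_b$. It is constant on a final part of any other ray $c\in\E_W$, and we call this value $h_{ab}(c)$. For four distinct rays, we say that $ab$ \emph{crosses} $cd$ if $h_{ab}(c)\neq h_{ab}(d)$.

\begin{sublem}\label{order}
There is a circular order on $\E_W$ such that $ab$ crosses $cd$ if and only if the pairs $\{a,b\}$ and $\{c,d\}$ alternate.
\end{sublem}

\begin{proof}
By compactness it suffices to order each finite set $P\subseteq\E_W$ with $|P|\geq4$. Let $\mathcal A$ be the algebra generated by the constants and the functions $h_{ab}$ with $a,b\in P$. We regard its elements as functions on $W\sm\bigcup_{e\in P}|\sigma_e|$.

For $e\in P$, let $\Omega_e$ be a local chamber at the foot of $e$ in which $e$ ends. Take its radius so small that it misses $|\sigma_a|$ for all $a\in P\sm\{e\}$. On $\Omega_e$, the functions $h_{ab}$ with $a,b\neq e$ are constant. The functions $h_{ea}$ all agree there, up to constants, with a single function $s_e$.

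We use the following observation twice.
\begin{itemize}
\item[($*$)] No chain that is locally finite in $U_2$ has boundary $\lambda(w)$ in $U_2$.
\end{itemize}
Indeed, such a chain would meet $S$ in a finite $1$-chain with an odd number of boundary points.

First, $s_e$ is not constant. Otherwise $\sigma_e$ would vanish on $\Omega_e$, and by (W2) it would vanish in $U_2$ near $\ell_e$. This contradicts ($*$). Choose points $e^0,e^1\in\Omega_e\sm|\sigma_e|$ at which $s_e$ is $0$ and $1$, respectively. For $g\in\mathcal A$ put $\partial_eg=g(e^0)+g(e^1)$. On $\Omega_e$, the function $g$ equals $(\partial_eg)\,s_e$ plus a constant.

Second, we claim that
\begin{equation}\label{parity}
\sum_{e\in P}\partial_eg=0\qquad\text{for all }g\in\mathcal A.
\end{equation}
Let $\tau$ be the $2$-cycle in $W$ across which $g$ changes its value. It is contained in $\bigcup_{e\in P}|\sigma_e|$ and agrees with $(\partial_eg)\,\sigma_e$ on $\Omega_e$. By (W2), the chain $\tau+\sum_e(\partial_eg)\,\sigma_e$ vanishes in $U_2$ near $Z$, so it is locally finite in $U_2$. Its boundary there is $(\sum_e\partial_eg)\,\lambda(w)$. Thus \eqref{parity} follows from ($*$).

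Now define a multigraph $\Gamma$ with edge set $P$. The edge $e$ joins $e^0$ to $e^1$, and two of these $2|P|$ points are identified if all functions in $\mathcal A$ agree on them. Since $\mathcal A$ is closed under products, every $\Z/2$-valued function on the vertices of $\Gamma$ comes from some $g\in\mathcal A$. So by \eqref{parity}, every edge cut of $\Gamma$ has even size. The function $h_{ab}$ shows that every pair $\{a,b\}$ is an edge cut.

Hence the cut space of $\Gamma$ consists of all even subsets of $P$, and its cycle space is $\{\emptyset,P\}$. As $\Gamma$ has no isolated vertices, it is a cycle. This orders $P$ circularly. Finally, $h_{ab}$ is $0$ on one component of $\Gamma-\{a,b\}$ and $1$ on the other. So $ab$ crosses $cd$ exactly when the two pairs alternate.
\end{proof}

\begin{sublem}\label{dense}
No two rays are consecutive in this order.
\end{sublem}

\begin{proof}
Suppose for a contradiction that $a$ and $b$ are consecutive. We may then assume that $h_{ab}(c)=0$ for all other $c\in\E_W$.

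A point of $(Z\cap S)\sm(\ell_a\cup\ell_b)$ lies in a basic cube $Q$ that misses $|\sigma_a|\cup|\sigma_b|$. Every component of $Q\sm Z$ contains rays of $\E$, so $h_{ab}$ vanishes on $Q\cap W$. Extend $h_{ab}$ by zero outside $W$. By (W1), we get a function on $S\sm(\ell_a\cup\ell_b)$ that changes its value exactly across $\sigma_a+\sigma_b$. So every loop in $S\sm(\ell_a\cup\ell_b)$ crosses $\sigma_a+\sigma_b$ an even number of times.

Let $R\subseteq S$ be a compact subsurface that misses $\ell_b$ and contains $S\cap\ell_a$ in its interior. Keep only finitely many summands of $\sigma_a$ and $\sigma_b$, but enough that nothing changes near $\partial R$. We get a finite chain with boundary $\lambda(u)+\lambda(v)$ in $U_4$. If enough summands are kept, then $\lambda(u)\cap S\subseteq\inte R$ and $\lambda(v)\cap R=\emptyset$. So $\partial R$ crosses $\sigma_a+\sigma_b$ an odd number of times, a contradiction.
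\end{proof}

A countable dense circular order is isomorphic to $\mathbb Q/\Z$. So we may identify $\E_W$, as a circularly ordered set, with a dense subset of the boundary of a round open disc $D_W$. Then $ab$ crosses $cd$ exactly when the straight chords $ab$ and $cd$ cross. We do this for every chamber.

Call a chord \emph{$\delta$-small at $x$} if its two rays end in the same local chamber at $x$ of radius $\delta$.

\begin{sublem}\label{local}
Let $x\in X$.
\begin{enumerate}
\item Let $cd$ be a chord such that the feet of $c$ and $d$ differ from $x$. For small $\delta$, no chord that is $\delta$-small at $x$ crosses $cd$.
\item Let $y\in X\sm\{x\}$. For small $\delta$, no chord that is $\delta$-small at $x$ crosses a chord that is $\delta$-small at $y$.
\end{enumerate}
In (2), $\delta$ does not depend on the chamber.
\end{sublem}

\begin{proof}
Let $ab$ be $\delta$-small at $x$, and let $cd$ be the other chord, in the same chamber $W$. Join $c(1)$ to $d(1)$ by a path $\gamma$ that begins and ends along these two rays and otherwise lies in $W$.

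We arrange that $f(\gamma)$ misses $B(x,\varepsilon)$. In case (1) we fix $\gamma$, note that it misses $\ell_x$, and then choose $\varepsilon$. In case (2) we put $\varepsilon=|x-y|/2$, require $\delta\leq\varepsilon$, and take $\gamma$ in the local chamber at $y$. In both cases, let $\delta$ be as in Lemma~\ref{walls}(3) for this $\varepsilon$.

The local chamber at $x$ contains final parts of $a$ and $b$ that start at cutting points, and a path $\alpha$ between these two points. Let $\sigma'$ be the sum of $\sigma(\alpha)$ and the summands of $\sigma_a$ and $\sigma_b$ belonging to the final parts. Then $f(\sigma')\subseteq B(x,\varepsilon)$, so $\gamma$ misses $\sigma'$. The chain $\sigma_a+\sigma_b+\sigma'$ is finite, is disjoint from $Z$, and has no boundary in $U_4$. By Lemma~\ref{even}, $\gamma$ crosses it an even number of times. Hence $\gamma$ crosses $\sigma_a+\sigma_b$ an even number of times, that is, $h_{ab}(c)=h_{ab}(d)$.
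\end{proof}

We can now define the maps $F_W$. Take a locally finite triangulation of $K\sm Z$ in which the diameters of the simplices tend to zero as they approach $Z$. For all but finitely many vertices $v$, there is a basic cube $Q_v$ that contains $v$ and meets $Z$. Choose these cubes so that their diameters tend to zero as $v$ approaches $Z$.

Let $W$ be the chamber containing $v$. Pick three rays of $\E_W$ that lie in the component of $Q_v\sm Z$ containing $v$. Let $F_W(v)$ be a point inside the triangle they span in $D_W$. Map each of the finitely many remaining vertices to an arbitrary point of its disc, and extend affinely over the simplices. This construction has the following property.
\begin{itemize}
\item[(P)] For every $\eta>0$ there is a neighbourhood $N$ of $Z$ such that every $u\in K\cap W\cap N$, for any chamber $W$, lies in a connected set $C_u\subseteq U_2\sm Z$ of diameter less than $\eta$, and $F_W(u)$ is a convex combination of rays of $\E_W$ that lie in $C_u$.
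\end{itemize}

\begin{sublem}\label{closed}
The maps $F_W$ are proper and satisfy (F1).
\end{sublem}

\begin{proof}
Let $u_n\in K\cap W_n$ converge to a point of $\ell_x$. By (P), for large $n$ the point $F_{W_n}(u_n)$ lies in the convex hull of a finite set $A_n$ of rays. These rays end in one local chamber at $x$, whose radius tends to zero.

Suppose first that $W_n=W$ for all $n$, and let $p\in D_W$. Choose a triangle with $p$ in its interior whose corners are rays with feet different from $x$. For large $n$, the set $A_n$ contains no corner, and by Sublemma~\ref{local}(1) no chord between its elements crosses a side. So $A_n$ lies in one of the three arcs between the corners, and $F_W(u_n)$ is not inside the triangle. Hence $F_W(u_n)$ has no accumulation point in $D_W$. As $K$ is compact, this shows that $F_W$ is proper.

For (F1), let $u_n\to u$ and $v_n\to v$, where $u_n$ is equivalent to $v_n$. We must show that $u$ is equivalent to $v$. This is clear if $u_n\in Z$ for infinitely many $n$, and also if $u,v\notin Z$. So assume that $u_n,v_n\in W_n$ and $u\in\ell_x$. By the previous paragraph, $v\in Z$, say $v\in\ell_y$.

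Suppose that $y\neq x$, and define the sets $A_n'$ for $v_n$ as above. For large $n$, the sets $A_n$ and $A_n'$ are disjoint, and by Sublemma~\ref{local}(2) they do not alternate. So their convex hulls are disjoint. This contradicts $F_{W_n}(u_n)=F_{W_n}(v_n)$.
\end{proof}

\begin{sublem}\label{degree}
The restriction of $F_W$ to $S\cap W$ has odd degree.
\end{sublem}

\begin{proof}
Take two chords $ab$ and $cd$ that cross at a point $p$. The chord $cd$ divides $D_W$ into two open pieces, the \emph{$a$-side} and the \emph{$b$-side}. The chord $ab$ divides $D_W$ into open pieces $D^0$ and $D^1$, where the rays $e$ with $h_{ab}(e)=i$ lie on the boundary of $D^i$.

By Sublemma~\ref{local}(1), the ray $a$ ends in a local chamber $\Omega_a$ at its foot such that all rays ending in $\Omega_a$ lie strictly on the same side of $cd$ as $a$. Choose $\Omega_b$ in the same way. If $\eta$ and $N$ in (P) are small enough, then by (W2) each set $C_u$ that meets $|\sigma_a|$ is contained in $\Omega_a$, and likewise for $b$. So for each $u\in S\cap W\cap N$, one of the following holds:
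\begin{enumerate}
\item $C_u$ meets $|\sigma_a|$, and $F_W(u)$ lies on the $a$-side;
\item $C_u$ meets $|\sigma_b|$, and $F_W(u)$ lies on the $b$-side;
\item $C_u$ meets neither set, and $F_W(u)\in D^i$ for $i=h_{ab}(u)$.
\end{enumerate}
In particular $F_W(u)\neq p$.

We may assume that $N$ is open and misses $\lambda(w)$. Let $R\subseteq S\cap W$ be a compact subsurface, in general position, that contains $(S\cap W)\sm N$ in its interior. The degree of $F_W$ on $S\cap W$ has the parity of the number of times $F_W(\partial R)$ crosses the segment from $p$ to $a$.

Cut $\partial R$ at the points that are mapped to the chord $cd$. These points are of type (3). Consider a resulting arc or circle that is mapped to the $a$-side. It misses $|\sigma_b|$. So the number of times it crosses $\sigma_a$ has the parity of the change of $h_{ab}$ along it. By (3), this is also the parity of the number of times its image crosses the chord $ab$. All the latter crossings lie between $p$ and $a$. The pieces mapped to the $b$-side miss $|\sigma_a|$, and their images miss the segment from $p$ to $a$.

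So the degree has the parity of the number of crossings of $\partial R$ with $\sigma_a$. The boundary of the finite $1$-chain $\sigma_a\cap R$ consists of these crossings and the points of $\lambda(w)\cap R$. By (W1), $\lambda(w)\cap R=\lambda(w)\cap S$, which has odd size. Hence the degree is odd.
\end{proof}

Sublemmas~\ref{closed} and~\ref{degree} show that the maps $F_W$ form a flattening. This proves Lemma~\ref{exists}.\qed

\subsection{Proof of Lemma~\ref{sphere}}

Let $\Sigma$ be the space of the flattening and $F\colon K\to\Sigma$ the quotient map. By (F1), $\Sigma$ is Hausdorff. Being a continuous image of the compact connected manifold $K$, it is a locally connected continuum.

The map $x\mapsto F(x,0)$ is continuous and injective, so we may regard $X$ as a subspace of $\Sigma$. By (F2), each $F_W$ is a proper surjection and hence a quotient map. So $\Sigma\sm X$ is the disjoint union of the discs $D_W$, each of which is open in $\Sigma$. We verify the conditions of Theorem~\ref{kline}.

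\begin{sublem}\label{pairs}
No set $P$ of two points separates $\Sigma$.
\end{sublem}

\begin{proof}
Let $g\colon\Sigma\sm P\to\Z/2$ be continuous. It is constant on each of the connected sets $D_W\sm P$. So $g\circ F$ extends to a locally constant function on
\[U_1\sm\bigcup_{x\in P\cap X}\ell_x.\]
This set is connected. Its image under $F$ contains $X\sm P$ and all the discs. Hence $g$ is constant.
\end{proof}

\begin{sublem}\label{inX}
Every simple closed curve $J\subseteq X$ separates $\Sigma$.
\end{sublem}

\begin{proof}
The annulus $L=J\times[-200,200]$ has its boundary outside $U_4$. By (S2), every loop in $U_3$ has intersection number zero with $L$. So there is a locally constant function $g\colon U_3\sm L\to\Z/2$ whose change along a path is the intersection number of that path with $L$.

Choose an open set $T\subseteq U_1$ that meets $L$ in an open disc. By Theorem~\ref{alex}, $H_1(T,T\sm L)\cong\Z/2$, and the generator has intersection number one with $L$. So $g$ is not constant on $U_1\sm L$.

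On the other hand, $g$ is constant on each chamber. For $x\in X\sm J$ it is constant on the arc $\{x\}\times[-22,22]$, which contains $K\cap\ell_x$. Therefore $g$ induces a continuous non-constant function on $\Sigma\sm J$.
\end{proof}

For the remaining curves, we lift points of $\Sigma$ to chains in $Y$. For $y\in X$, put
\[\varphi(y)=\{y\}\times[-22,22],\qquad\psi(y)=(y,0).\]
For a generic point $y$ of a disc $D_W$, put
\[\varphi(y)=F^{-1}(y),\qquad\psi(y)=F^{-1}(y)\cap S.\]
By (F2), in both cases $\psi(y)$ is a $0$-chain of odd size. Also, $\varphi(y)$ is a $1$-chain whose boundary consists of an odd number of points in $\{r\geq20\}$ and an odd number in $\{r\leq-20\}$.

\begin{sublem}\label{near}
Let $x\in X$ and let $N$ be a neighbourhood of $\varphi(x)$. Then $x$ has an open neighbourhood $O_x$ in $\Sigma$ such that, for all $y\in O_x$ that are generic or lie in $X$:
\begin{itemize}
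\item $\varphi(x)+\varphi(y)$ bounds in $N$, up to a chain in $\{|r|>15\}$;
\item $\psi(x)+\psi(y)$ bounds in $N\cap\{|r|<7\}$.
\end{itemize}
\end{sublem}

\begin{proof}
A small neighbourhood $N_0$ of the arc $\varphi(x)$ can be deformed into this arc, within $N$, changing $r$ by less than $1$. Since $F$ is a closed map, $\varphi(y)\subseteq N_0$ for all $y$ near $x$.

The deformation takes the boundary of $\varphi(y)$ to an odd number of points in each of $\{x\}\times[17,22]$ and $\{x\}\times[-22,-17]$. On these two subarcs $|r|>15$. It takes $\psi(y)$ to an odd number of points in $\{x\}\times(-5,5)$, where $|r|<7$. Both claims follow.
\end{proof}

\begin{sublem}\label{indisc}
Every simple closed curve $J\subseteq\Sigma$ that meets one of the discs separates $\Sigma$.
\end{sublem}

\begin{proof}
Suppose for a contradiction that $\Sigma\sm J$ is connected. As an open subset of a locally connected continuum, it is then path-connected. By the Schoenflies theorem, some short arc in a disc crosses $J$ at a single point $p$. Join its endpoints in $\Sigma\sm J$. This gives a loop $J'$ that meets $J$ only at $p$, and crosses it there.

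The compact sets $(J\cap X)\times[-22,22]$ and $(J'\cap X)\times[-22,22]$ have disjoint compact neighbourhoods $N$ and $N'$ such that $N$ misses $F^{-1}(J')$ and $N'$ misses $F^{-1}(J)$. For $x\in J\cap X$, take $O_x$ from Sublemma~\ref{near} for $N$. For $x\in J'\cap X$, take it for $N'$. We may assume that no $O_x$ contains $p$.

Divide each of the two loops into finitely many consecutive paths, without dividing at $p$. Do this so that each path either lies in a set $O_x$, with $x$ on the same loop, or lies in one of the discs. Call the paths \emph{short} and \emph{long} accordingly.

Move the division points that lie in discs slightly, so that they become generic, and replace the long paths by close generic PL approximations. If the approximations are close enough, then:
\begin{itemize}
\item the long paths of $J$ cross the long paths of $J'$ an odd number of times in total;
\item the preimages under $F$ of the long paths of $J$ miss $N'$, and those of $J'$ miss $N$.
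\end{itemize}

We build a $2$-chain $\Theta$ from $J$. A long path $\beta$ contributes $F^{-1}(\beta)$. A short path from $y$ to $y'$ contributes a chain in $N$ with boundary $\varphi(y)+\varphi(y')$ up to a chain in $\{|r|>15\}$, as given by Sublemma~\ref{near}. The terms $\varphi(y)$ cancel in pairs, so $\partial\Theta\subseteq\{|r|>15\}$.

Similarly we build a $1$-cycle $\gamma$ from $J'$. A long path $\beta'$ contributes $F^{-1}(\beta')\cap S$. A short path from $y$ to $y'$ contributes a chain in $N'\cap\{|r|<7\}$ with boundary $\psi(y)+\psi(y')$.

By (S2), $\gamma$ is null-homologous in $\{|r|<8\}$. So it crosses $\Theta$ an even number of times. But $\gamma$ meets $\Theta$ only at the points of the sets $\psi(y)$, where $y$ is a crossing of a long path of $J$ with a long path of $J'$. At each such point the restriction of $F$ to $S$ is a local homeomorphism, so $\gamma$ crosses $\Theta$ there. The number of these $y$ is odd, and each $\psi(y)$ has odd size. This is a contradiction.
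\end{proof}

By Sublemmas~\ref{pairs}, \ref{inX} and~\ref{indisc} and Theorem~\ref{kline}, $\Sigma$ is a $2$-sphere. This proves Lemma~\ref{sphere}.\qed

\subsection{Proof of Lemma~\ref{core} and Theorems~\ref{main} and~\ref{product}}

\begin{proof}[Proof of Lemma~\ref{core}]
The cylinder has a flattening by Lemma~\ref{exists}. By Lemma~\ref{sphere}, the space of this flattening is a $2$-sphere containing $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case of a single point is trivial. If $X\subseteq S^2$, then the cone over $X$ embeds in the unit ball.

Conversely, suppose that the cone embeds in $\R^3\subseteq S^3$, and let $A$ consist of its top. The rest of the cone is a closed copy of $X\times[0,\infty)$ in $S^3\sm A$. Now apply Lemmas~\ref{normal} and~\ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
Again we may assume that $X$ has more than one point. If $X\subseteq S^2$, then $X\times[0,1]$ embeds in $S^2\times[0,1]\subseteq\R^3$.

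Conversely, suppose that $X\times[0,1]$ embeds in $\R^3\subseteq S^3$, and let $A=X\times\{1\}$. Then $\check H^1(A)=0$, and $X\times[0,1)$ is closed in $S^3\sm A$. Now apply Lemmas~\ref{normal} and~\ref{core}.

Finally, a tree-like continuum has $\check H^1=0$ and is not a sphere. So it embeds in $S^2$ if and only if it is planar.
\end{proof}

\section{Further remarks on cones over continua}\label{further}

Rosicki's corollary on suspensions \cite{Ros2} also holds without local connectedness.

\begin{cor}
The suspension of a continuum $X$ embeds in $\R^3$ if and only if $X$ embeds in $\R^2$.
\end{cor}

\begin{proof}
If $X\subseteq\R^2$, join $X$ by segments to one point above the plane and one point below it.

Conversely, the suspension contains the cone, so $X$ embeds in $S^2$ by Theorem~\ref{main}. The embedding is not onto, because $S^3$ does not embed in $\R^3$. Hence $X$ embeds in $\R^2$.
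\end{proof}

\begin{rem}
Lemmas~\ref{slide} and~\ref{walls} hold for every compact metric space $X$. Connectedness is needed in Lemmas~\ref{loops} and~\ref{even}, and without it the complementary regions of $X$ in the sphere need not be discs.
\end{rem}

We have not proved the following two extensions. The second is known for locally connected continua \cite{RRZZ}.

\begin{que}
Does Theorem~\ref{main} hold for compact metric spaces that are not connected?
\end{que}

\begin{que}
Let $k\geq2$. If the $k$-fold cone over a continuum $X$ embeds in $\R^{k+2}$, must $X$ embed in $S^2$?
\end{que}

\end{document}
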